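# Optimal Size–Error Trade-offs for Size-Constrained Tensor Decompositions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to choose the ranks of a tree tensor network when only a parameter budget $c$ is given. Previous guarantees for this problem lose a factor linear in the order of the tensor. For every $K>1$ and every tree of maximum degree $\Delta$, we give a deterministic polynomial-time algorithm that uses at most $Kc$ parameters and has squared error at most $(1+\varepsilon)\Delta K/(K-1)$ times that of the best network of size $c$. Here $\Delta=2$ for tensor trains and $\Delta=3$ for hierarchical Tucker decompositions, whatever the order. We also prove matching lower bounds. Beating the factor $\Delta$ with any constant $K$ is as hard as beating it for hypergraph vertex cover. For $\Delta\ge3$, the entire trade-off curve is optimal under the Small-Set Expansion Hypothesis. For Tucker decompositions of any order, we obtain error factor $8+\varepsilon$ with $8c$ parameters by storing the core as a tensor train.

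## 1 Introduction

A tensor decomposition replaces a large array by a few small cores. The Tucker, tensor-train, and hierarchical Tucker formats arrange these cores on a tree, with one rank for each edge. A user usually knows how much memory is available, but not how to divide it among the edges. There can be exponentially many ways to do so.

Ghadiri, Fahrbach, Fu, and Mirrokni (2023) formalized this size-constrained problem. They minimize a surrogate loss, the sum over all edges of the discarded squared singular values. For an order-$N$ Tucker decomposition this gives a factor $N$ in squared error, up to an additive term. For a general tree, their factor is the number of edges, and their search takes time exponential in that number. The loss arises because the surrogate may count the same error once at every edge. It is largest at high order, where tensor networks are most useful. We therefore ask:

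> *Given only a budget $c$, how close to the best size-$c$ decomposition can an efficient algorithm get? Must the loss grow with the order?*

We show that the loss is governed by the maximum degree $\Delta$ of the tree. Size $Kc$ and error factor $\alpha$ are achievable whenever

$$\frac{\Delta}{\alpha}+\frac1K<1 .$$

For $\Delta\ge 3$ they are hard to achieve whenever the left side exceeds one, assuming the Small-Set Expansion Hypothesis (SSEH).

### 1.1 Our contributions and techniques

The table lists our bounds. Each error factor compares with the best network of size $c$ on the given tree, and we omit factors of $1+\varepsilon$.

| Format | Size | Error factor | Hard below |
|---|---|---|---|
| Tensor train | $Kc$ | $2K/(K-1)$ | $2$ |
| Degree $\Delta\ge3$ | $Kc$ | $\Delta K/(K-1)$ | $\Delta$, and $\Delta K/(K-1)$ under SSEH |
| Tucker | $c^K+Kc$ | $2K/(K-1)$ | $K/(K-1)$ under SSEH |
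| Any tree, cores stored as tensor trains | $4Kc$ | $4K/(K-1)$ | |

1. We give a rank-balancing algorithm (Theorem 4.2). If the current shape is too large, it lowers each rank according to that edge's share of the memory. Otherwise it runs an SVD sweep and raises each rank according to that edge's share of the discarded mass. Until a good shape is found, both steps decrease one convex potential, which is defined by the unknown optimal shape.

2. We remove the dependence on the degree, and so obtain order-independent guarantees for Tucker decompositions (Theorems 5.1 and 5.2).

3. We prove lower bounds that hold even if the algorithm only has to output the ranks (Theorems 6.1 and 6.2). The tight curve comes from a covering problem, whose hardness we derive from SSEH by an elementary variance argument.

Our algorithms exceed the budget, whereas those of Ghadiri et al. do not. For $\Delta\ge3$, Theorem 6.2 shows that any constant error factor requires this. The algorithms accept dense and compressed inputs. The lower bounds use compressed inputs, as in tensor-train rounding, and we do not claim them for dense arrays. For tensor trains we determine the best constant, which is $2$, and leave the exact curve at finite $K$ open.

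### 1.2 Related works

**Size constraints.** Hashemizadeh et al. (2020) grow ranks greedily. Guo et al. (2025) and Baba and Owhadi (2026) search over topologies and assign ranks with the tail-sum surrogate. Baba and Owhadi also prove that choosing a topology is hard. In our problem the topology is fixed.

**Prescribed ranks.** Successive SVDs lose a factor equal to the number of edges (De Lathauwer et al., 2000; Grasedyck, 2010; Oseledets, 2011). Fahrbach and Ghadiri (2025) show that this is tight for the standard Tucker algorithms. Mahankali et al. (2022) obtain error factor $1+\varepsilon$ for tensor trains after multiplying the rank by $\widetilde O(N/\varepsilon)$.

The sweep in Section 3.1 uses the shrinkage step of Frequent Directions (Liberty, 2013; Ghashami et al., 2016). Cedillo Vayson de Pradenne and Cotler (2026) apply such shrinkage along a tree to compete with networks of a prescribed bond dimension. We claim no novelty for the sweep. Our contribution is to find the ranks, by a form of the switching subgradient method of Polyak (1967).

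**Hardness of covering.** Khot and Regev (2008) show that the Unique Games Conjecture implies hardness $\Delta-\varepsilon$ for vertex cover in $\Delta$-uniform hypergraphs. Recent preprints make this NP-hardness: Karthik and Minzer (2026) for $\Delta\ge4$, OpenAI (2026a) for $\Delta=2$, and OpenAI (2026b) for all $\Delta$ by proving the conjecture.

Lemma 6.5 is a multi-part version of a hypergraph bisection result of Manurangsi (2017). Like his reduction, ours combines the vertex tuples of Raghavendra and Steurer (2010) with subcubes in the style of Bansal and Khot (2009). Our analysis needs no invariance principle.

## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. Norms of tensors are Frobenius norms, and $|a\rangle$ is a standard basis vector.

**Tree tensor networks.** Let $G=(V,E)$ be a tree with $m\ge1$ edges and degrees at most $\Delta$, where $\Delta\ge2$. Node $v$ carries a mode of size $I_v\ge1$, and $I_v=1$ means that it carries no mode. A *shape* is a vector $\mathbf r=(R_e)_{e\in E}$ of positive integers. A network of shape $\mathbf r$ has a core at each node $v$, with one index in $[I_v]$ and one *bond* index in $[R_e]$ for each $e\ni v$. Contracting the bonds gives a tensor in $\bigotimes_v\mathbb R^{I_v}$. The number of parameters is

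$$\operatorname{size}(\mathbf r)=\sum_{v\in V}I_v\prod_{e\ni v}R_e .$$

A path gives a tensor train. A binary tree with modes at its leaves gives a hierarchical Tucker decomposition. A star with modes at its leaves gives a Tucker decomposition, of size $\prod_nR_n+\sum_nI_nR_n$.

Each edge splits the modes in two and so defines an unfolding. A tensor has a network of shape $\mathbf r$ if and only if its unfolding at every $e$ has rank at most $R_e$ (Hackbusch, 2019, Chapter 11). Let $L(\mathcal X,\mathbf r)$ be the minimum of $\|\mathcal X-\mathcal Y\|^2$ over such tensors $\mathcal Y$. For $c\ge\sum_vI_v$, define

$$\mathrm{OPT}(c)=\min\{L(\mathcal X,\mathbf r):\operatorname{size}(\mathbf r)\le c\}.$$

**Input model.** Unless stated otherwise, $\mathcal X$ is given as a network on $G$ of arbitrary shape. A dense array can be put in this form in polynomial time. For constant $\Delta$, so can a *CP sum*, meaning a list of rank-one terms. This includes sparse tensors. Our algorithms assume exact real arithmetic and SVDs. Our reductions produce rational inputs.

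## 3 Reduction to budget tests

Every trial shape $\boldsymbol\ell$ gives information about the optimal shape. Its error gives one inequality, and its size gives an inequality in the opposite direction.

### 3.1 Shrinking sweeps

**Algorithm 1: `Sweep`$(\mathcal X,\boldsymbol\ell)$.** Root $G$ at any node, and take $\mathcal X$ as the current tensor. Visit the non-root nodes, children before parents. At a node $v$ with parent edge $e$:

1. Unfold the current tensor so that the rows are indexed by the mode of $v$ and the bonds to its children. Compute the singular values $\sigma_1\ge\sigma_2\ge\cdots$, padded with zeros, and the left singular vectors $\mathbf u_i$.
2. Set $\tau_e=\sigma_{\ell_e+1}^2$ and $d_e=\sum_i\min(\sigma_i^2,\tau_e)$.
3. Let $\mathbf M_e$ have the row $(1-\tau_e/\sigma_i^2)^{1/2}\mathbf u_i^\top$ for each $i$ with $\sigma_i^2>\tau_e$. Pad it with zero rows to $\ell_e$ rows.
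4. Store $\mathbf M_e^\top$ as the core at $v$. Multiply the unfolding by $\mathbf M_e$ to get the next current tensor.

Use the final tensor as the root core. Return the network $\widehat{\mathcal X}$, the vector $\mathbf d$, and $\Lambda=\sum_ed_e$.

The sweep runs in polynomial time. The Gram matrix of each unfolding is a contraction of two copies of the current tree network. Zero rows need not be stored, so no stored bond exceeds the corresponding input bond.

**Lemma 3.1.** *The output has shape $\boldsymbol\ell$ and satisfies $\|\mathcal X-\widehat{\mathcal X}\|^2\le\Lambda$. For every shape $\mathbf r$,*

$$L(\mathcal X,\mathbf r)\ \ge\ \sum_{e\in E}d_e\Bigl(1-\frac{R_e}{\ell_e+1}\Bigr)_+ .\tag{1}$$

*Proof.* Let $\mathbf W$ be the composition of the maps $\mathbf M_e$, each acting as the identity on the other modes. The root core is $\mathbf W\mathcal X$, and $\widehat{\mathcal X}=\mathbf W^\top\mathbf W\mathcal X$. Step $e$ lowers the squared norm of the current tensor by exactly $d_e$. Since $0\preceq\mathbf W^\top\mathbf W\preceq\mathbf I$,

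$$\|(\mathbf I-\mathbf W^\top\mathbf W)\mathcal X\|^2\le\langle\mathcal X,(\mathbf I-\mathbf W^\top\mathbf W)\mathcal X\rangle=\Lambda .$$

Now let $\mathcal Y$ have shape $\mathbf r$, and apply the same maps to it. Let $\mathbf X_e$ and $\mathbf Y_e$ be the two unfoldings just before step $e$. Every earlier map acts entirely on one side of $e$, so $\operatorname{rank}\mathbf Y_e\le R_e$.

Put $\mathbf N_e=(\mathbf I-\mathbf M_e^\top\mathbf M_e)^{1/2}$. The identity $\|\mathbf Z\|^2=\|\mathbf M_e\mathbf Z\|^2+\|\mathbf N_e\mathbf Z\|^2$ telescopes to

$$\|\mathcal X-\mathcal Y\|^2\ge\sum_e\|\mathbf N_e\mathbf X_e-\mathbf N_e\mathbf Y_e\|^2 .$$

The squared singular values of $\mathbf N_e\mathbf X_e$ are $\min(\sigma_i^2,\tau_e)$. By the Eckart–Young theorem, term $e$ is at least $(d_e-R_e\tau_e)_+$. Finally, $d_e\ge(\ell_e+1)\tau_e$. ∎

### 3.2 Budget tests

**Definition 3.2.** Let $\mathcal F$ be a nonempty set of shapes with entries at most $c$, and let $0<q\le1/2$. A *$q$-test* for $\mathcal F$ takes a shape $\boldsymbol\ell$. It either accepts, or returns a probability vector $\mathbf w$ on $E$ such that

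$$\sum_{e\in E}w_e\Bigl(1-\frac{R_e}{\ell_e}\Bigr)_+\ge q\qquad\text{for all }\mathbf r\in\mathcal F.\tag{2}$$

Every test accepts the all-ones shape, because the left side of (2) vanishes there.

**Lemma 3.3.** *Let $\mathcal F=\{\mathbf r:\operatorname{size}(\mathbf r)\le c\}$ and $K>1$. There is a polynomial-time $q$-test with $q=(1-1/K)/\Delta$ that accepts exactly the shapes of size at most $Kc$.*

*Proof.* Suppose $\operatorname{size}(\boldsymbol\ell)>Kc$. Let $s_v=I_v\prod_{e\ni v}\ell_e$, and give the edge $e=\{v,v'\}$ the weight $s_v+s_{v'}$. For $\mathbf r\in\mathcal F$, put $u_e=(1-R_e/\ell_e)_+$. Then

$$c\ \ge\ \sum_vs_v\prod_{e\ni v}(1-u_e)\ \ge\ \operatorname{size}(\boldsymbol\ell)-\sum_{e=\{v,v'\}}(s_v+s_{v'})u_e .$$

So the last sum is at least $(1-1/K)\operatorname{size}(\boldsymbol\ell)$. The weights add up to at most $\Delta\operatorname{size}(\boldsymbol\ell)$, and normalizing them gives (2). ∎

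## 4 Algorithm

The algorithm keeps a real number $z_e$ for each edge and uses the rank $\lfloor\exp(z_e)\rfloor$. It needs no estimate of the optimal error.

**Algorithm 2: `BalanceRanks`.** The input is $\mathcal X$, a $q$-test, and $\varepsilon\in(0,1]$.

1. Set $\mathbf z=\mathbf 0$, $\beta=\varepsilon q/4$, and $T=\lceil32m\ln(2c)/(q\varepsilon^2)\rceil+1$.
2. Repeat $T$ times:
   - Set $\ell_e=\lfloor\exp(z_e)\rfloor$ for all $e$, and run the test on $\boldsymbol\ell$.
   - If it returns $\mathbf w$, set $\mathbf z\leftarrow(\mathbf z-\beta\mathbf w)_+$.
   - If it accepts, run `Sweep`$(\mathcal X,\boldsymbol\ell)$ and record the result. Leave the loop if $\Lambda=0$. Otherwise set $\mathbf z\leftarrow\mathbf z+\beta\mathbf d/\Lambda$.
3. Return the recorded network with the smallest $\Lambda$.

**Theorem 4.1.** *Algorithm 2 returns a network whose shape is accepted by the test and whose error satisfies*

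$$\|\mathcal X-\widehat{\mathcal X}\|^2\le\frac{1+\varepsilon}{q}\,\min_{\mathbf r\in\mathcal F}L(\mathcal X,\mathbf r).$$

*Proof.* Let $\mathbf r^*$ attain the minimum $L^*$. Since $1/(q-2\beta)\le(1+\varepsilon)/q$, Lemma 3.1 shows that it suffices to find one sweep with $\Lambda\le L^*/(q-2\beta)$. Suppose there is none. Put $\bar q=q-\beta$, and define

$$u_e(s)=\bigl(1-R_e^*\exp(-s)\bigr)_+,\qquad \Phi(\mathbf z)=\sum_e\int_0^{z_e}\bigl(u_e(s)-\bar q\bigr)\,ds .$$

The integrand is at least $-q$, and it is nonnegative once $s\ge\ln(2c)$. Hence $\Phi(\mathbf z)\ge-mq\ln(2c)$ for all $\mathbf z\ge\mathbf 0$.

Each $u_e$ is $1$-Lipschitz. So for every probability vector $\mathbf w$,

$$\Phi(\mathbf z\pm\beta\mathbf w)\le\Phi(\mathbf z)\pm\beta\Bigl(\sum_ew_eu_e(z_e)-\bar q\Bigr)+\frac{\beta^2}2 .\tag{3}$$

Also, $\ell_e\le\exp(z_e)<\ell_e+1$ gives

$$\Bigl(1-\frac{R_e^*}{\ell_e}\Bigr)_+\le u_e(z_e)\le\Bigl(1-\frac{R_e^*}{\ell_e+1}\Bigr)_+ .\tag{4}$$

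Suppose the test rejects. By (2) and (4), $\sum_ew_eu_e(z_e)\ge\bar q+\beta$. By (3), moving to $\mathbf z-\beta\mathbf w$ lowers $\Phi$ by at least $\beta^2/2$. Raising negative coordinates to zero can only lower it further, since the integrand equals $-\bar q$ for $s\le0$.

Suppose the test accepts. By (1) and (4),

$$\sum_e\frac{d_e}{\Lambda}u_e(z_e)\le\frac{L^*}{\Lambda}<q-2\beta=\bar q-\beta .$$

By (3), this step also lowers $\Phi$ by at least $\beta^2/2$.

Since $\Phi(\mathbf 0)=0$, after $T$ steps we have $\Phi\le-T\beta^2/2<-mq\ln(2c)$. This is a contradiction. ∎

All trial ranks have polynomial bit length, because $z_e\le\beta T$. Combining Theorem 4.1 with Lemma 3.3 gives our main upper bound.

**Theorem 4.2.** *For every $K>1$ and $\varepsilon\in(0,1]$, Algorithm 2 finds a network on $G$ with at most $Kc$ parameters such that*

$$\|\mathcal X-\widehat{\mathcal X}\|^2\le(1+\varepsilon)\frac{\Delta K}{K-1}\,\mathrm{OPT}(c).$$

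*It uses $O\bigl(\frac{\Delta K}{K-1}\,m\,\varepsilon^{-2}\log c\bigr)$ tests and sweeps.*

## 5 Tucker decompositions and large cores

The Tucker star has degree $N$, so Theorem 4.2 alone does not remove the dependence on the order. We give two other tests that do. The first keeps the ordinary Tucker format.

**Theorem 5.1.** *For every fixed $K>1$ and $\varepsilon>0$, one can find a Tucker decomposition with at most $c^K$ core entries, at most $Kc$ factor entries, and squared error at most $(1+\varepsilon)\frac{2K}{K-1}\mathrm{OPT}(c)$. The shape and factors are found in time polynomial in the input length and $\log c$, even if $\mathcal X$ is a CP sum.*

*Proof.* Accept $\boldsymbol\ell$ if $\prod_n\ell_n\le c^K$ and $\sum_nI_n\ell_n\le Kc$. If the second condition fails, take $w_n\propto I_n\ell_n$. The argument of Lemma 3.3 gives (2) with right side $1-1/K$.

If the first condition fails, take $w_n\propto\ln\ell_n$. For $\ell\ge2$ and $1\le R\le\ell$, concavity of the logarithm gives

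$$1-\frac{\ln R}{\ln\ell}\le\frac{\ell-R}{\ell-1}\le2\Bigl(1-\frac R\ell\Bigr).$$

Thus every $\mathbf r$ of size at most $c$ satisfies

$$2\sum_n\Bigl(1-\frac{R_n}{\ell_n}\Bigr)_+\ln\ell_n\ge\sum_n(\ln\ell_n-\ln R_n)\ge\Bigl(1-\frac1K\Bigr)\sum_n\ln\ell_n .$$

We have a $q$-test with $q=(1-1/K)/2$, and Theorem 4.1 applies.

For a CP sum, root the star at its center. Each $\mathbf M_e$ acts on one factor of each term, so the current tensor remains a CP sum with the same number of terms. The Gram matrices are computed from inner products of the factors. The core is obtained as a CP sum, and can be expanded in time polynomial in its size and the input length. ∎

The second test keeps the size linear in $c$, by changing how the cores are stored.

**Theorem 5.2.** *Let $G$ be any tree. For fixed $K>1$ and $\varepsilon>0$, one can find in polynomial time a network on $G$, with each core stored as a tensor train, that uses at most $4Kc$ parameters and has squared error at most $(1+\varepsilon)\frac{4K}{K-1}\mathrm{OPT}(c)$.*

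*Proof.* Replace each node $v$, with edges $e_1,\dots,e_d$, by a path $v_0,\dots,v_d$. Node $v_0$ takes the mode of $v$, and $v_i$ takes the edge $e_i$. Call this mode or edge the *leg* of the node. The new tree $G'$ has degree at most three. A network on $G'$ is a network on $G$ whose cores are tensor trains. We convert the input to $G'$ by decomposing each core exactly.

A node of $G'$ has size $abb'$, where $a$ is the dimension of its leg and $b,b'$ are its path bonds. A missing bond counts as $1$. Define the *reduced size* as the sum of $abb'$ over the nodes with $a\ge2$.

*The reduced size bounds the storage.* A node with $a=1$ is a matrix. Multiply together each maximal run of such nodes on a path. If the run has two neighbors on the path, absorb the product into the one with the larger bond. If it has one neighbor, absorb it there. If it has none, the product is a scalar and can be absorbed into any other core. No remaining node grows.

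*The optimum has reduced size at most $4c$.* Consider one of its cores, with leg dimensions $a_0,\dots,a_d$. Put $p_i=a_0\cdots a_i$, $p_{-1}=1$, and $P=p_d$. The core has an exact tensor train whose bond after $v_i$ is $\min(p_i,P/p_i)$. So $v_i$ has size at most

$$\min\{P,\ p_i^2,\ (P/p_{i-1})^2\}.$$

Consider only the indices with $a_i\ge2$. Those with $p_i\le\sqrt P$ contribute at most $P(1+\frac14+\cdots)=4P/3$. The same holds for those with $p_{i-1}\ge\sqrt P$. At most one index remains, so the total is below $4P$.

Let $\mathcal F$ consist of the shapes on $G'$ with entries at most $c$ and reduced size at most $4c$. We have shown that $\min_{\mathbf r\in\mathcal F}L(\mathcal X,\mathbf r)\le\mathrm{OPT}(c)$.

*The test.* Accept $\boldsymbol\ell$ if its reduced size is at most $4Kc$. Otherwise fix $\mathbf r\in\mathcal F$, and put $u_e=(1-R_e/\ell_e)_+$, with $u=0$ for modes and missing bonds. Suppose a node contributes $s>0$ to the reduced size of $\boldsymbol\ell$. Then its contribution to the reduced size of $\mathbf r$ is at least

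$$s\,(1-2u_{\rm leg}-u_{\rm left}-u_{\rm right}).$$

If its leg has dimension at least $2$ under $\mathbf r$, this follows as in Lemma 3.3. If not, then $u_{\rm leg}\ge1/2$ and the bound is nonpositive.

Let each such node put weight $2s$ on its leg, if the leg is an edge, and weight $s$ on each of its path edges. The total weight is at most four times the reduced size of $\boldsymbol\ell$. Summing over nodes and normalizing gives a $q$-test with $q=(1-1/K)/4$. Apply Theorem 4.1 on $G'$. ∎

## 6 Hardness

A *$(K,\alpha)$-solver* is a polynomial-time algorithm that, given $\mathcal X$ and $c$, outputs a shape $\mathbf r$ with $\operatorname{size}(\mathbf r)\le Kc$ and $L(\mathcal X,\mathbf r)\le\alpha\,\mathrm{OPT}(c)$. It need not compute a decomposition. In this section $\Delta$, $K$, and $\alpha\ge1$ are constants.

**Theorem 6.1.** *Let $\Delta\ge2$ and $K\ge1$. A $(K,\alpha)$-solver for trees of maximum degree $\Delta$ gives an $(\alpha+\varepsilon)$-approximation for vertex cover in $\Delta$-uniform hypergraphs, for every $\varepsilon>0$.*

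By the results cited in Section 1.2, achieving any $\alpha<\Delta$ is therefore NP-hard.

The next theorem assumes SSEH (Raghavendra and Steurer, 2010). In a regular weighted graph, the *expansion* of a vertex set is the probability that one random-walk step from a uniform vertex of the set leaves it. SSEH states that for every $\eta>0$ there is a $\delta\in(0,1/2]$ for which the following two cases are NP-hard to distinguish:

- **Yes:** some set containing a $\delta$ fraction of the vertices has expansion at most $\eta$.
- **No:** every such set has expansion at least $1-\eta$.

**Theorem 6.2.** *Assume SSEH and $\mathrm P\ne\mathrm{NP}$, and let $K>1$.*

1. *For $\Delta\ge3$ and $\alpha<\Delta K/(K-1)$, there is no $(K,\alpha)$-solver for trees of maximum degree $\Delta$, even with modes only at the leaves.*
2. *For $\alpha<K/(K-1)$, no polynomial-time algorithm, given a CP sum and $c$ in binary, finds a Tucker shape of size at most $c^K+Kc$ and loss at most $\alpha\,\mathrm{OPT}(c)$.*

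A $(1,\alpha)$-solver is a $(K,\alpha)$-solver for every $K>1$. So part 1 rules out every constant factor when the budget is strict.

Both proofs use the following problem.

**Definition 6.3 (Tuple cover).** An instance is a list of $h$ tuples $(A_1,\dots,A_\Delta)$ of subsets of $[n]$. A set $S\subseteq[n]$ *covers* a tuple if $A_i\subseteq S$ for some $i$. We write $\operatorname{unc}(S)$ for the fraction of tuples that $S$ does not cover.

**Lemma 6.4.** *Given an instance and $\gamma\in(0,1)$, one can construct a tensor $\mathcal X$ and numbers $B\ge1/\gamma$ and $\Gamma>0$ in time polynomial in the instance and $1/\gamma$.*

- *If $\Delta\ge3$, then $\mathcal X$ is a network on a tree of maximum degree $\Delta$ with modes at the leaves, and we set $\operatorname{cost}(\mathbf r)=\operatorname{size}(\mathbf r)/B$.*
- *If $\Delta=1$, then $\mathcal X$ is a CP sum on a Tucker star, and we set $\operatorname{cost}(\mathbf r)=\log_2(\operatorname{size}(\mathbf r))/B$.*

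*In both cases:*

*(a) For every $S$, some shape has $\operatorname{cost}(\mathbf r)\le\operatorname{unc}(S)+\gamma$ and $L(\mathcal X,\mathbf r)/\Gamma\le|S|/n$.*

*(b) From any shape $\mathbf r$, one can compute in polynomial time a set $S$ with $\operatorname{unc}(S)\le\operatorname{cost}(\mathbf r)+\gamma$ and $|S|/n\le L(\mathcal X,\mathbf r)/\Gamma+\gamma$.*

**Lemma 6.5.** *Assume SSEH. For all $\Delta\ge1$, $q\in(0,1/\Delta]$, and $\gamma\in(0,1)$, the following cases of tuple cover are NP-hard to distinguish:*

- ***Yes:*** *some $S$ with $|S|\le qn$ has $\operatorname{unc}(S)\le1-\Delta q+\gamma$.*
- ***No:*** *every $S$ with $|S|\le(1-\gamma)n$ has $\operatorname{unc}(S)\ge1-\gamma$.*

We prove both lemmas in Appendix A.

*Proof of Theorem 6.1.* The case $\Delta=2$ is in Appendix A.2. For $\Delta\ge3$, regard each of the $h$ hyperedges as a tuple of singletons. Let $\nu\ge1$ be the minimum size of a vertex cover. Apply Lemma 6.4 with $\gamma=\min\{\varepsilon/n,\,1/((K+2)h)\}$, and set $c=\gamma B$.

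By (a), $\mathrm{OPT}(c)\le\Gamma\nu/n$. By (b), the solver's shape gives a set $S$ with $\operatorname{unc}(S)\le(K+1)\gamma<1/h$ and $|S|\le\alpha\nu+\varepsilon$. The first inequality means that $S$ is a vertex cover. ∎

*Proof of Theorem 6.2.* For part 2, take $\Delta=1$. In both parts, the hypothesis on $\alpha$ lets us choose $q$ with

$$\frac{1-1/K}{\Delta}<q<\min\Bigl\{\frac1\Delta,\frac1\alpha\Bigr\}.$$

Then $K(1-\Delta q)<1$ and $\alpha q<1$. Apply Lemma 6.4 to an instance from Lemma 6.5. Choose $c$ so that the feasible shapes are those of cost at most $1-\Delta q+2\gamma$. Run the assumed algorithm, and decode a set $S$ by (b).

In the Yes case, (a) gives $\mathrm{OPT}(c)\le q\Gamma$. Hence

$$|S|/n\le\alpha q+\gamma,\qquad\operatorname{unc}(S)\le K(1-\Delta q)+O_K(\gamma).$$

For part 2, we used $c^K+Kc\le(K+1)c^K$ and $B\ge1/\gamma$. If $\gamma$ is a small enough constant, then $|S|\le(1-\gamma)n$ and $\operatorname{unc}(S)<1-\gamma$. In the No case, no such set exists. Checking these two inequalities distinguishes the cases. ∎

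## A Missing analysis from Section 6

### A.1 Proof of Lemma 6.4

The tensor has one slice for each element of $[n]$. The cost attached to a tuple becomes negligible when all slices in one of its sets are discarded.

#### A.1.1 Trees of degree $\Delta\ge3$

Set

$$\theta=\frac{\gamma}{\Delta+1},\qquad\kappa=\Bigl\lceil\frac\Delta\theta\ln\frac1\gamma\Bigr\rceil,\qquad\rho=\Bigl\lceil\frac{\Delta\kappa}{\theta}\Bigr\rceil .$$

Let $s\ge\Delta$ be an integer chosen below.

**The tree.** Create $\rho$ gadgets for each tuple. A gadget has a *center* with edges $e_1,\dots,e_\Delta$, and leaves numbered $1,\dots,\Delta$. For $i\ge2$, the edge $e_i$ leads to leaf $i$. The edge $e_1$ leads to a junction, which is also adjacent to leaf $1$ and to the gadget's own node on a backbone path. One end of the backbone is attached to an *index leaf* of dimension $n$.

**The tensor.** Each gadget leaf has a basis indexed by the symbols $a\in[s]$ and the pairs $(a,b)\in[s]^2$. With leaf numbers taken modulo $\Delta$, define

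$$\phi_i=\sum_{a,b\in[s]}|(a,b)\rangle_i\,|a\rangle_{i+1}\,|b\rangle_{i+2}\,|1,\dots,1\rangle_{\rm rest},\qquad\psi_i=s\,|i,\dots,i\rangle .$$

These $2\Delta$ tensors are orthogonal, and each has norm $s$. For a gadget $g$ with tuple $(A_1,\dots,A_\Delta)$ and an element $v\in[n]$, put

$$\chi_{v,g}=\sum_{i:\,v\in A_i}\phi_i+\sum_{i:\,v\notin A_i}\psi_i,\qquad\mathcal X_v=|v\rangle\otimes\bigotimes_g\chi_{v,g},\qquad\mathcal X=\sum_v\mathcal X_v .$$

Each $\chi_{v,g}$ has squared norm $\Delta s^2$, so the $\mathcal X_v$ are orthogonal and have equal norms. Set $\Gamma=\|\mathcal X\|^2$ and $B=h\rho s^{2\Delta}$.

To represent $\mathcal X$ as a network, let the backbone copy the index $v$ to every gadget. The array $(\chi_{v,g})_{v\in[n]}$ has polynomial size, and Gaussian elimination factors it along the gadget with rational cores.

**Property (a).** Take $\mathcal Y=\sum_{v\notin S}\mathcal X_v$. Its error is $\Gamma|S|/n$. Its rank is at most $n$ at every edge touching the backbone, and at most $s^2+s$ at every gadget leaf.

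We claim that its rank at $e_i$ is at most $s^2+\Delta s$, and at most $\Delta s$ if $A_i\subseteq S$. Note that $\phi_i$ does not occur in $\mathcal Y$ when $A_i\subseteq S$. For $i\ge2$, the claim holds because only $\phi_i$ uses pairs at leaf $i$. For $i=1$, add up the dimensions of the supports on leaves $2,\dots,\Delta$. The tensor $\phi_1$ contributes $s^2$, each other $\phi_j$ at most $s$, and each $\psi_j$ one.

So a center has size $O(s^{2\Delta-1})$ if its tuple is covered, and at most $s^{2\Delta}+O(s^{2\Delta-1})$ otherwise. All other nodes together have size $O(h\rho n^3s^4)$. The cost is therefore at most $\operatorname{unc}(S)+O(n^3/s)$. Taking $s$ to be a large enough multiple of $n^3/\gamma$ proves (a).

**Property (b).** Call a gadget *deficient* if $R_{e_i}\le(1-\theta)s^2$ for some $i$. In each deficient gadget, pick one such $i$ and *charge* every element of $A_i$. Let $S$ be the set of elements charged at least $\kappa$ times.

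If a tuple has at least $\Delta\kappa$ deficient gadgets, then some index is picked $\kappa$ times, and $S$ covers the tuple. So each uncovered tuple has at least $(1-\theta)\rho$ centers of size at least $(1-\theta)^\Delta s^{2\Delta}$. Hence

$$\operatorname{cost}(\mathbf r)\ge(1-\theta)^{\Delta+1}\operatorname{unc}(S)\ge\operatorname{unc}(S)-\gamma .$$

Now let $\mathcal Y$ be any tensor of shape $\mathbf r$. Consider a deficient gadget $g$ with chosen index $i$. We define an $s^2$-dimensional space on one side of $e_i$. For $i\ge2$, it is spanned by the pairs at leaf $i$. For $i=1$, it is spanned by the vectors $|a\rangle_2|b\rangle_3|1,\dots,1\rangle$ on leaves $2,\dots,\Delta$. In both cases, $\phi_i$ pairs an orthonormal basis of this space with orthonormal vectors on the remaining leaves.

Since $\mathcal Y$ has rank at most $(1-\theta)s^2$ at $e_i$, this space has a subspace of dimension at least $\theta s^2$ whose orthogonal projector $\mathbf Q_g$ satisfies $\mathbf Q_g\mathcal Y=0$.

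Let $v\in A_i$. The projection of leaf $i$ onto the pairs commutes with $\mathbf Q_g$ and maps $\chi_{v,g}$ to $\phi_i$. Therefore

$$\|\mathbf Q_g\chi_{v,g}\|^2\ge\|\mathbf Q_g\phi_i\|^2=\operatorname{rank}\mathbf Q_g\ge\frac\theta\Delta\|\chi_{v,g}\|^2 .$$

Different gadgets have disjoint leaves. So $\Pi=\prod_g(\mathbf I-\mathbf Q_g)$, taken over the deficient gadgets, is an orthogonal projector that fixes $\mathcal Y$. For $v\in S$,

$$\|\Pi\mathcal X_v\|^2\le(1-\theta/\Delta)^\kappa\|\mathcal X_v\|^2\le\gamma\|\mathcal X_v\|^2 .$$

Since $\Pi$ does not act on the index leaf, the losses of the slices add up:

$$\|\mathcal X-\mathcal Y\|^2\ge\|(\mathbf I-\Pi)\mathcal X\|^2\ge(1-\gamma)\Gamma|S|/n .$$

This proves (b).

#### A.1.2 Tucker decompositions

Here each tuple is a single set $A$. Let $\kappa=\lceil\log_2(1/\gamma)\rceil$ and $\rho\ge2\kappa/\gamma$. Use an index mode of dimension $2n$, and $\rho$ modes of dimension $2$ for each set.

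For $v\in[2n]$, let $\mathcal X_v$ be the rank-one tensor with factor $|v\rangle$ in the index mode. In each mode belonging to $A$, its factor is $|2\rangle$ if $v\in A$ and $|1\rangle$ otherwise. The elements $v>n$ lie in no set. Put $\mathcal X=\sum_v\mathcal X_v$, $B=h\rho$, and $\Gamma=n$.

For (a), discard the slices in $S$. The error is $|S|$, and the modes of covered sets have rank one. The size is at most $2n\cdot2^{\operatorname{unc}(S)B}+4n^2+4B$. This is at most $2^{(\operatorname{unc}(S)+\gamma)B}$ for a polynomially large $\rho$.

For (b), let $S$ be the union of the sets that have at least $2\kappa$ modes of rank one under $\mathbf r$. An uncovered set has at least $(1-\gamma)\rho$ modes of rank at least two, so $\operatorname{cost}(\mathbf r)\ge(1-\gamma)\operatorname{unc}(S)$.

A tensor of shape $\mathbf r$ is fixed by the projector onto some unit vector $(x_1,x_2)$ in each rank-one mode. Suppose $x_1^2\le1/2$ in at least $\kappa$ of these modes. Then the product of the projectors removes at least $1-\gamma$ of the squared norm of each of the $n$ slices $v>n$. Otherwise, each set in the union defining $S$ has at least $\kappa$ modes with $x_2^2\le1/2$, and the same loss holds for each $v\in S$. In either case, $L(\mathcal X,\mathbf r)\ge(1-\gamma)|S|$. ∎

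### A.2 Proof of Theorem 6.1 for tensor trains

Take a graph on $[n]$ with $h\ge1$ edges and minimum vertex cover size $\nu$. Fix $\gamma\in(0,1)$ and an integer $s\ge\sqrt{7Khn}/\gamma$.

The path starts with an index mode of size $n$. For each graph edge $g=\{u,u'\}$, it continues with a block of three modes of size $s^2$. Define

$$\chi_{u,g}=\sum_{a\in[s^2]}|a,a,1\rangle,\qquad\chi_{u',g}=\sum_{a\in[s^2]}|1,a,a\rangle,\qquad\chi_{v,g}=s\,|1,1,1\rangle\quad(v\notin g).$$

Let $\mathcal X=\sum_v|v\rangle\otimes\bigotimes_g\chi_{v,g}$. This is a tensor train of polynomial size, and its $n$ slices have equal norms. Assign the first bond inside block $g$ to $u$, and the second to $u'$.

Discard the slices of a minimum vertex cover. Bonds outside the blocks then have rank at most $n$. Inside each block, one bond has rank at most $n$ and the other at most $s^2+n\le2s^2$. The size is at most $n^2+6hns^4\le7hns^4=:c$. So $\mathrm{OPT}(c)\le\|\mathcal X\|^2\nu/n$.

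Now take any shape $\mathbf r$ of size at most $Kc$. The two bonds $R,R'$ inside a block satisfy $s^2RR'\le Kc$, so one of them is at most $\gamma s^2$. The vertices assigned to such bonds form a vertex cover $S$.

For $v\in S$, slice $v$ of $\mathcal X$ has $s^2$ equal nonzero singular values at that bond. The same slice of any tensor of shape $\mathbf r$ has rank at most $\gamma s^2$ there. By Eckart–Young,

$$L(\mathcal X,\mathbf r)\ge(1-\gamma)\|\mathcal X\|^2|S|/n .$$

For the solver's shape this gives $|S|\le\alpha\nu/(1-\gamma)$. Taking $\gamma$ small completes the proof. ∎

### A.3 Proof of Lemma 6.5

Let $U$ be the vertex set of an SSEH instance, and let $\mathbf H$ be its symmetric random-walk operator. In this subsection, norms and inner products use the uniform probability measure.

We may assume $\delta|U|\ge2$, since smaller instances have constant size. We may also assume $\delta\le2\eta$. Indeed, a step from a random set of measure $\delta$ stays inside it with average probability at least $\delta/2$, so there are no No instances when $\delta>2\eta$.

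**Lemma A.1.** *In the No case, if $g:U\to[-1,1]$ and $\mathbb E|g|\le a\delta$ with $a\ge1$, then $\|\mathbf Hg\|^2\le33a^2\sqrt\eta\,\delta$.*

*Proof.* Since $|\mathbf Hg|\le\mathbf H|g|$, assume $g\ge0$. Two sets $C,D$ of measure at most $\delta/2$ lie in a common set of measure $\delta$, so $\langle1_C,\mathbf H1_D\rangle\le\eta\delta$. For $b\ge1$, a set of measure at most $b\delta$ splits into at most $4b$ sets of measure at most $\delta/2$.

Let $C=\{\mathbf Hg>\sqrt\eta\}$, which has measure at most $a\delta/\sqrt\eta$. Let $D$ consist of the $\min(\lceil a\delta|U|\rceil,|U|)$ vertices where $\mathbf H1_C$ is largest. It has measure at most $2a\delta$. Splitting both sets gives

$$\langle1_C,\mathbf Hg\rangle\le\langle\mathbf H1_C,1_D\rangle\le\frac{4a}{\sqrt\eta}\cdot8a\cdot\eta\delta .$$

The lemma follows from $\|\mathbf Hg\|^2\le\sqrt\eta\,\mathbb Eg+\langle1_C,\mathbf Hg\rangle$. ∎

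We first construct an instance with a probability measure $\mu$ on the elements and a distribution on the tuples.

**Parameters.** Choose an integer $t$ with $(1-\gamma/2)^t\le\gamma/(2\Delta)$. Next choose a large $\lambda$, a large prime $p$, and a small $\xi\in(0,1)$ such that

$$\exp(-\lambda)+\frac{\lambda+1+\Delta}{p}+4t\xi\le\frac\gamma2 .$$

Finally choose $\eta\le\xi/2$ small enough in terms of these constants, and take $\delta$ from SSEH. Put $k=\lceil\lambda/\delta\rceil$ and $w=\lceil\xi/\delta\rceil$. Then $k\delta\le\lambda+1$ and $w\delta\le2\xi$.

**Construction.** A *token* is a pair $(u,x)\in U\times\mathbb Z_p$. The walk moves $u$ and leaves $x$ unchanged. A *batch* is a multiset of independent uniform tokens whose size is uniform in $\{0,\dots,w-1\}$. We write $+$ for union of multisets.

The elements of the instance are the multisets of at most $k+2w$ tokens. The measure $\mu$ is the law of $y+Z$, where $y$ consists of $k$ independent uniform tokens and $Z$ is an independent batch.

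To sample a tuple, first draw $y$. Then, independently for $j\in[t]$, obtain $y^j$ by moving every token of $y$ one step, and draw two batches $Z^j$ and $P^j$. Let

$$A=\{\,y^j+Z^j+P' : j\in[t],\ P'\subseteq P^j\,\}.$$

Obtain $A_i$ from $A$ by adding $(i-1)\lfloor qp\rfloor$ to the second coordinate of every token. Each $A_i$ has the same distribution as $A$.

**Yes case.** Let $U_0$ have measure $\delta$ and expansion at most $\eta$. Call a token *planted* if its vertex lies in $U_0$. If a multiset has $\nu$ planted tokens with $0<\nu<p$, define its *label* as $\nu^{-1}\sum x\in\mathbb Z_p$, summing over the planted tokens.

Conditioned on the vertices, a label is uniform whenever it is defined. Adding a constant to all second coordinates adds the same constant to the label. Let $S$ consist of the multisets with a label in $\{0,\dots,\lfloor qp\rfloor-1\}$. Then $\mu(S)\le q$.

Three events can spoil a tuple, and none depends on the second coordinates:

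- The multiset $y$ has no label. This has probability at most $\exp(-\lambda)+(\lambda+1)/p$.
- Some step enters or leaves $U_0$. This has probability at most $2tk\delta\eta\le2t(\lambda+1)\eta$.
- Some batch contains a planted token. This has probability at most $2tw\delta\le4t\xi$.

If none occurs, every member of $A$ has the label of $y$. The $\Delta$ events $A_i\subseteq S$ are then disjoint, and each has conditional probability $\lfloor qp\rfloor/p$. For small $\eta$, the tuple is therefore covered with probability at least $\Delta q-\gamma$.

**No case.** Fix $S$ with $\mu(S)\le1-\gamma$. Let $f(y;P)=1$ if $y+P'\in S$ for every $P'\subseteq P$, and let $f(y;P)=0$ otherwise. For a multiset $y$ of at most $k$ tokens, put

$$F(y)=\mathbb E_{Z,P}\,f(y+Z;P),$$

where $Z$ and $P$ are independent batches. On $k$-tuples of tokens, define $\bar F=\mathbf H^{\otimes k}F$. Then

$$\Pr[A\subseteq S]=\mathbb E\,\bar F(y)^t,\qquad\mathbb E\bar F=\mathbb EF\le\mu(S)\le1-\gamma .\tag{5}$$

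We will show that $\bar F$ is nearly constant. For a multiset $y$ of $k-1$ tokens, let $g_y(\omega)=F(y+\omega)-F(y)$. We claim that

$$\mathbb E_\omega|g_y(\omega)|\le3/w\qquad\text{for every }y.\tag{6}$$

To see this, put $F^-(\omega)=\mathbb E_{Z,P}\,f(y+Z;P+\omega)$. Adding one uniform token to a batch changes its law by $1/w$ in total variation. So both $\mathbb E_\omega F(y+\omega)$ and $\mathbb E_\omega F^-(\omega)$ are within $1/w$ of $F(y)$. Moreover,

$$f(y+Z;P+\omega)=f(y+Z;P)\,f(y+\omega+Z;P),$$

so $F^-(\omega)\le\min\{F(y),F(y+\omega)\}$. It follows that

$$|g_y(\omega)|\le\bigl(F(y+\omega)-F^-(\omega)\bigr)+\bigl(F(y)-F^-(\omega)\bigr).$$

The right side has mean at most $2/w+1/w$, which proves (6).

For each fixed $x\in\mathbb Z_p$, (6) gives $\mathbb E_u|g_y(u,x)|\le(3p/\xi)\delta$. Applying Lemma A.1 and averaging over $x$ gives

$$\|\mathbf Hg_y\|^2\le33(3p/\xi)^2\sqrt\eta\,\delta .$$

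The Efron–Stein inequality (1981) states that $\operatorname{Var}\bar F\le\sum_i\mathbb E(\bar F-F_i)^2$ whenever each $F_i$ does not depend on coordinate $i$. Take $F_i=\mathbf H^{\otimes(k-1)}F$, evaluated on the other $k-1$ tokens. By symmetry, and because $\mathbf H^{\otimes(k-1)}$ is a contraction,

$$\operatorname{Var}\bar F\le k\,\mathbb E_y\|\mathbf Hg_y\|^2\le33(\lambda+1)(3p/\xi)^2\sqrt\eta .$$

For small $\eta$, this is at most $\gamma^3/(8\Delta)$. By (5) and Chebyshev's inequality,

$$\Pr[A\subseteq S]\le(1-\gamma/2)^t+\frac{4\operatorname{Var}\bar F}{\gamma^2}\le\frac\gamma\Delta .$$

A union bound over $A_1,\dots,A_\Delta$ gives $\operatorname{unc}(S)\ge1-\gamma$.

**Removing the weights.** All parameters are constants, so there are polynomially many elements and tuples. The values of $\mu$ have a common denominator of polynomial magnitude. Replace each element by a number of copies proportional to its measure, and put the copies in the same sets. Elements of measure zero get no copies.

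In the Yes case, take all copies of the members of $S$. In the No case, a set of copies corresponds to the set of elements all of whose copies it contains. That set has no larger measure and covers the same tuples.

Finally, approximate the tuple distribution by a uniform list of polynomial length, within total variation $\gamma/2$. Running the construction with $\gamma/2$ in place of $\gamma$ absorbs this error. ∎
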